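# Defect two-point functions in 6d (2,0) theories: all Kaluza-Klein modes at all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-point functions of $\frac12$-BPS operators of arbitrary weights in the presence of a $\frac12$-BPS surface defect. We work at large $N$ with the ratio $d/c$ of defect and bulk anomaly coefficients fixed. For a defect in any representation, all reduced correlators follow from one Schrödinger problem on the half plane. The couplings to the whole Kaluza-Klein tower are read off from the wave function on a complex null line. For a two-parameter family of Young diagrams, which has probe M2-branes as a limit, the problem separates. We obtain the defect OPE data of all these correlators in closed form to every order in $d/c$, apart from finitely many partial waves at each order. The same solution gives the one-loop correlators for any small Young diagram.

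## Introduction

The 6d $(2,0)$ theory has no Lagrangian, so its surface defects must be studied indirectly. A useful probe is the two-point function of local operators away from the defect, which encodes the dimensions and couplings of infinitely many defect operators. At large $N$ it describes a supergraviton scattering off branes in AdS$_7\times$S$^4$.

Let $S_k$ be the $\frac12$-BPS operator at Kaluza-Klein (KK) level $k$, and $V$ the $\frac12$-BPS defect with highest weight $\varpi$. Set $c=N^3$ and $d=\frac12(\varpi,\varpi)+2(\varpi,\varrho)$, where $\varrho$ is the Weyl vector. The connected correlator has a loop expansion

$$
\langle S_{k_1}S_{k_2}V\rangle_{\rm conn}=\langle S_{k_1}S_{k_2}\rangle_{\rm free}+\lambda\langle S_{k_1}S_{k_2}V\rangle_{\rm tree}+\lambda^2\langle S_{k_1}S_{k_2}V\rangle_{\text{1-loop}}+\dots,\qquad \lambda=\frac dc .\tag{1}
$$

For $Q$ probe M2-branes, $\lambda\simeq Q/N^2$. The tree-level term was found in [1] for $k_1=k_2=2$ and in [2] for all $k_1,k_2$. It was recently resummed into a generating function [3]. To our knowledge the only result beyond tree level is the one-loop correlator with $k_1=k_2=2$ [4]. Loop corrections for higher KK modes are posed as an open problem in [3,4].

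This paper has three results, all valid for arbitrary $k_1,k_2$.

1. For any Young diagram, the reduced correlators are determined by the solutions of one two-dimensional equation, through formula (10).
2. For a family of diagrams with the M2-branes of [2] as a limit, we solve this equation to all orders. The answer is (15)–(18).
3. This resolves the operator mixing, gives the one-loop spectrum (20), and fixes the one-loop correlators for any small diagram.

We use the backreacted geometries of [5–7]. Computing correlators from a wave equation in a smooth geometry is an idea taken from work on heavy operators in AdS$_3$ and AdS$_5$ [8–10]. We assume the standard holographic dictionary of classical supergravity. Derivations and checks are collected in the Supplemental Material (SM).

## Kinematics

We follow the conventions of [2]. With null polarizations $u_i$, transverse coordinates $x^i$, and the unit vector $\theta$ that breaks $SO(5)$ to $SO(4)$,

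$$
\langle S_{k_1}S_{k_2}V\rangle=\frac{(u_1\cdot\theta)^{k_1}(u_2\cdot\theta)^{k_2}}{|x_1^i|^{2k_1}|x_2^i|^{2k_2}}\,\mathcal F(z,\bar z,\sigma).\tag{2}
$$

The cross ratios are

$$
\xi=\frac{x_{12}^2}{|x_1^i||x_2^i|}=\frac{(1-z)(1-\bar z)}{\sqrt{z\bar z}},\quad
\chi=\frac{2x_1^ix_2^i}{|x_1^i||x_2^i|}=\frac{z+\bar z}{\sqrt{z\bar z}},\quad
\sigma=\frac{u_1\cdot u_2}{(u_1\cdot\theta)(u_2\cdot\theta)}=-\frac{(1-\omega)^2}{2\omega}.
$$

In terms of $Z=-(1-z)^2/2z$, the superconformal Ward identities give [1,2]

$$
\mathcal F=\mathcal F_{\rm prot}+4(\sigma-Z)(\sigma-\bar Z)\,\mathcal H .\tag{3}
$$

The first term is fixed by the chiral algebra [1,11,12]. Our target is the reduced correlator $\mathcal H$.

Consider a long defect multiplet whose superprimary has dimension $\widehat\Delta$, transverse spin $s$ and R-charge $r$. We label it by

$$
\nu=\widehat\Delta+1,\quad \ell=s+1,\quad j=r+1,\quad \alpha=\frac{\nu+\ell}2,\quad\beta=\frac{\nu-\ell}2,\tag{4}
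$$

and abbreviate $P=(\alpha^2-j^2)(\beta^2-j^2)$ and $\Sigma=\alpha^2+\beta^2-j^2$. The defect channel expansion is

$$
\mathcal H_{k_1k_2}=\sum\mathcal C_{k_1k_2}\,\frac{z^\alpha\bar z^\beta-z^\beta\bar z^\alpha}{2(Z-\bar Z)}\,\widehat h_r,\qquad
\widehat h_r=\frac{\omega^j-\omega^{-j}}{(-2)^r(\omega-\omega^{-1})}.\tag{5}
$$

Short multiplets enter only through terms at the threshold $\beta=j$. Crossing fixes these terms uniquely once the long ones are known (SM A). To determine $\mathcal H$, it therefore suffices to find $\nu$ and $\mathcal C_{k_1k_2}$ for every long multiplet.

## Holographic algorithm

The dual geometry is [5–7]

$$
ds^2=f_1^2ds^2_{{\rm AdS}_3}+f_2^2ds^2_{S^3}+f_3^2ds^2_{S^3}+f_0^2|dw|^2,\qquad w=x+iy,\quad y>0 .
$$

It is specified by a density $\rho(e)$ on the real axis. Follow the edge of the Young diagram, starting from the $N$-th row. Each row gives an interval of length $2/N$ with $\rho=1$, and each column gives a gap of length $1/N$. Define

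$$
g=1+\int de\,\rho(e)\,\partial_e\frac{w-e}{|w-e|},\tag{6}
$$

which is $iG$ in the notation of [6,7]. Then $f_1f_2f_3\propto y$ and

$$
\frac{f_0^2}{f_1^2}=\frac{1-|g|^2}{8y^2},\quad
\frac{f_0^2}{f_2^2}=\frac{2|g-1|^2+1-|g|^2}{8y^2},\quad
\frac{f_0^2}{f_3^2}=\frac{|g+1|^2+2-2|g|^2}{4y^2}.\tag{7}
$$

Each long multiplet in (5) contains a spin-two operator of dimension $\nu+1$. It is dual to a transverse traceless fluctuation of the AdS$_3$ metric, whose profile obeys the massless scalar equation in eleven dimensions [13]. Write the profile as $y^{-3/2}\Psi(x,y)$ times sphere harmonics of degrees $s$ and $r$. The three Laplacians have eigenvalues $\nu^2-1$, $1-\ell^2$ and $1-j^2$, and (7) gives

$$
(\partial_x^2+\partial_y^2)\Psi=\frac{M(g)-\frac14}{y^2}\,\Psi,\qquad
M(g)=j^2+\alpha\beta\,{\rm Re}(g-1)+\frac\Sigma4|g-1|^2 .\tag{8}
$$

The regular normalizable solutions determine the allowed values of $\nu$.

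The couplings are harder to obtain, because the background mixes the KK levels and $S_k$ must be distinguished from multi-particle operators. We find a simple rule. Treat $w$ and $\bar w$ as independent, send $w\to\infty$ at fixed large $\bar w$, and expand

$$
\Psi\big|_{w=\infty}=i^{-j-\frac12}\sum_{k>j}A_k\,T^{k-\frac12},\qquad
T(\bar w)=\frac{1}{4\int\rho}\left(\int\frac{\rho(e)\,de}{\sqrt{\bar w-e}}\right)^2 .\tag{9}
$$

Then, for any Young diagram,

$$
\boxed{\;\mathcal C_{k_1k_2}=\frac{2^{j-2}j\ell}{P}\,a_{k_1}a_{k_2}\frac{A_{k_1}A_{k_2}}{\mathcal N},\qquad
\mathcal N=\int dx\,dy\,\frac{1-|g|^2}{8y^2}\,\Psi^2 .\;}\tag{10}
$$

Here $a_k=\Gamma(k)/\sqrt{2^k\Gamma(2k-1)}$ are the constants that appear as one-point coefficients in [2]. We derive (10) in SM B and (9) in SM C.

The probe regime consists of diagrams of linear size $\eta N$ with $\eta\ll1$, so that $\lambda\sim\eta^2$. The density then differs from the vacuum one only within $O(\eta)$ of an endpoint $e_*$. Outside this region, (8) is a power series in the moments of $\rho$. For $\eta\ll|w-e_*|\ll1$ the modes of $\Psi/\sqrt{\vphantom{|}\smash{1}}$ behave as $|w-e_*|^{\pm t/2}$, with $t\ge s+r+3$. The interior therefore enters only through a reflection coefficient of order $\eta^t$, barring an accidental degeneracy with a state trapped there.

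It follows that the term of order $\eta^n$ depends only on the moments of $\rho$ when $s+r>n-3$. This covers every partial wave at tree level and $s+r\ge2$ at one loop. The exceptions are the counterpart of the contact term ambiguity in [4]. All expansions below are meant in this range.

## Defect two-point functions

Consider a staircase diagram with $n<N$ rows, average slope $2(1-\tau)/(1+\tau)$, and steps much smaller than the diagram. The function $g$ is linear in $\rho$, so for $y>0$ we may replace $\rho$ by its average. This equals $1$ on $(0,e_1)$ and $(1+\tau)/2$ on $(e_1,e_2)$. Equations (8)–(10) are invariant under rescaling $w$, so we may set

$$
e_1=2\,\frac{1-q}{1+q},\qquad e_2=2\,\frac{1+q}{1-q},\qquad \frac nN=\frac{2(1+\tau)q}{1+2\tau q+q^2}.\tag{11}
$$

The limit $q\to0$ describes probe M2-branes.

Let $p(\mu)=(\mu^2-1)(1-q^2\mu^2)$. Introduce coordinates $\mu_1\in[1,1/q]$ and $\mu_2\in[-1,1]$ by

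$$
w=\frac2{1-q^2}\left[\left(\frac{\sqrt{p(\mu_1)}+\sqrt{p(\mu_2)}}{\mu_1-\mu_2}\right)^2+q^2(\mu_1+\mu_2)^2\right].\tag{12}
$$

In these coordinates (8) separates (SM D). We have $\Psi=F_1(\mu_1)F_2(\mu_2)$, where both factors solve the Heun equation

$$
\begin{aligned}
&(\sqrt p\,\partial_\mu)^2F=(\mathcal V+\Lambda)F,\\
&\mathcal V=\frac{1-q^2}2\left[\frac{j^2-\frac14}{\mu-1}-\frac{m^2-\frac14}{\mu+1}+\frac{(m_+^2-\frac14)q\mu}{1-q\mu}-\frac{(m_-^2-\frac14)q\mu}{1+q\mu}\right].
\end{aligned}\tag{13}
$$

They share the separation constant $\Lambda$ and have exponents

$$
F_1:\ m=\nu,\ \ m_\pm^2=M(\mp\tau);\qquad F_2:\ m=\ell,\ \ m_\pm^2=M(2\pm\tau).\tag{14}
$$

Everything can be expressed through one function. Let $\Lambda(t)=t^2/4+O(q)$ be the value of $\Lambda$ for which (13) has Floquet solutions $\mu^{\pm t/2}$ in the annulus $1\ll|\mu|\ll1/q$. This is the accessory parameter of the Heun equation. It is a power series in $q$ with rational coefficients, displayed in SM F. We write $\Lambda_1$ and $\Lambda_2$ for the two cases in (14).

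**Spectrum.** The factor $F_2$ must be regular at $\mu=\pm1$. This fixes $t=j+\ell+1+2n_2$ with $n_2=0,1,\dots$.

The factor $F_1$ must be regular at $\mu=1$ and must decay in the annulus. It is then an eigenvector of the monodromy at $\mu=-1$ as well, and by continuity from $q=0$ its exponent there is $-\nu$. Its Floquet index is thus $\nu-j-1-2n_1$ with $n_1=0,1,\dots$. Equating the two separation constants gives

$$
\boxed{\;\widehat\Delta=s+2r+4+2(n_1+n_2)+\gamma,\qquad\Lambda_1(t+\gamma)=\Lambda_2(t),\qquad t=s+r+3+2n_2 .\;}\tag{15}
$$

Both sides of the second equation use the exact $\nu=\widehat\Delta+1$.

**OPE coefficients.** The null line $w=\infty$ is $\mu_1=\mu_2=\mu$, and (9) becomes

$$
F_1(\mu)F_2(\mu)\propto\sum_{k>j}\widehat A_k\,T^{k-\frac12},\qquad
T=\frac{(\mu-1)\big(1+\tau q+q(\tau+q)\mu\big)^2}{(\mu+1)(1-q^2\mu^2)(1+2\tau q+q^2)},\tag{16}
$$

with the normalization $\widehat A_{j+1}=1$. Only the first $k-j$ terms of the series of $F_1$ and $F_2$ at $\mu=1$ are needed, so each $\widehat A_k$ is a polynomial in $\Lambda$. The norm $\mathcal N$ can also be evaluated (SM E). The result is

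$$
\boxed{\;\mathcal C_{k_1k_2}=\frac{2^{j+1}j\ell\nu}{(j!)^4P}\,(n_1+1)_j(\nu-n_1-j)_j(n_2+1)_j(n_2+\ell+1)_j\;a_{k_1}a_{k_2}\widehat A_{k_1}\widehat A_{k_2}\,\mathcal Z,\;}\tag{17}
$$

where

$$
\mathcal Z=\frac{\partial_t\Lambda_1\,\partial_t\Lambda_2\;e^{\Omega_1+\Omega_2}}{(1+2\tau q+q^2)^{2j+1}\,\frac d{d\nu}(\Lambda_1-\Lambda_2)},\qquad
\Omega_i=2\int_0^q\frac{dq\;\partial_j\Lambda_i}{q(1-q^2)} .\tag{18}
$$

Here $\Lambda_1$ is evaluated at $\nu-j-1-2n_1=t+\gamma$ and $\Lambda_2$ at $t$. The derivative $d/d\nu$ is taken at fixed $n_1,n_2$. In $\Omega_i$, the Floquet index and $m,m_\pm$ are held fixed.

Equations (5) and (15)–(18) determine the reduced correlators for all $k_1,k_2$ and to all orders in $q$.

## Loop expansion

At $q=0$ we have $\mathcal Z=t/2$, and (16) reduces to

$$
\sum_{k>j}\widehat A_kT^{k-j-1}={}_2F_1(-n_1,\nu-n_1;j+1;T)\;{}_2F_1(-n_2,-n_2-\ell;j+1;T).\tag{19}
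$$

States with equal $n_1+n_2$ are degenerate in the free theory. Equation (19) gives the eigenvectors that resolve this mixing.

Take $\tau=0$, for which the row lengths are $2n,2n-2,\dots$. Then $\lambda=(n/N)^2-\frac12(n/N)^4$ and $q^2=\frac14(\lambda+\lambda^2)+O(\lambda^3)$. Solving (15) gives (SM F)

$$
\gamma=-\frac{6\lambda\,\alpha\beta P}{\bar t(\bar t^2-1)(\bar t^2-4)}\left[1-\frac{10\lambda\,\mathcal Y}{(\bar t^2-1)(\bar t^2-4)(\bar t^2-16)}\right]+O(\lambda^3).\tag{20}
$$

Here $\bar t=t+\gamma/2$, and $\alpha,\beta$ are evaluated at the exact dimension. With $K=(\bar t^2-1)/4$,

$$
\begin{aligned}
\mathcal Y&=15\bar E_3-5KE_2+K(3K-1)E_1-K(9K^2-33K+20),\\
E_1&=\tfrac34\Sigma+2j^2,\qquad E_2=\tfrac3{16}(\Sigma^2-4\alpha^2\beta^2)+\tfrac34\Sigma j^2+j^4,\\
\bar E_3&=\tfrac1{64}\big[\Sigma^3+4j^2\Sigma^2+4(4j^2-3\Sigma)\alpha^2\beta^2\big].
\end{aligned}\tag{21}
$$

The tree-level anomalous dimensions are rational after unmixing, as also happens for giant gravitons [14]. The quantum number responsible is $n_2$, which labels the separation constant. The factor $P$ makes $\gamma$ vanish at the unitarity bound.

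For the lowest twist, $n_1=n_2=r=0$, equation (20) gives, with $\alpha_0=s+3$,

$$
\gamma=-\frac{36\lambda}{\alpha_0^2-4}+\frac{\lambda^2}{(\alpha_0^2-4)^2}\left[1188-\frac{1296\,\alpha_0}{\alpha_0^2-4}-\frac{1350(\alpha_0^2+8)}{\alpha_0^2-16}\right]+O(\lambda^3).\tag{22}
$$

The one-loop OPE coefficients for all $k_1,k_2$ follow by inserting (S7) and (S8) into (16)–(18).

**Other representations.** The staircases determine more than their own correlators. For any small diagram, $-d\rho$ near $e_*$ is a signed measure of total weight one. Let $\mathfrak m_n=O(\eta^n)$ be its central moments, in units where $\int\rho=2$. Both $g$ and $\sqrt T$ are linear in the $\mathfrak m_n$, so perturbation theory in (8) gives

$$
\mathcal H=\mathcal H_{\rm free}+\mathfrak m_2H_2+\mathfrak m_3H_3+\mathfrak m_4H_4+\mathfrak m_2^2H_{2,2}+\mathfrak m_5H_5+\mathfrak m_2\mathfrak m_3H_{2,3}+O(\eta^6).\tag{23}
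$$

The six functions $H$ do not depend on the diagram.

For a staircase the measure is supported on two points, so

$$
\mathfrak m_4=\mathfrak m_2^2+\frac{\mathfrak m_3^2}{\mathfrak m_2},\qquad \mathfrak m_5=2\mathfrak m_2\mathfrak m_3+\frac{\mathfrak m_3^3}{\mathfrak m_2^2}.
$$

The moments $\mathfrak m_2,\mathfrak m_3$ are independent parameters, and the six coefficients in (23) remain linearly independent functions of them. All six $H$ can therefore be read off from (15)–(18). This fixes the correlators of every small diagram below the two-loop order $\eta^6$.

**Checks.** SM G compares our formulas with the literature. At tree level they reproduce [2] for the lowest twist in $\langle S_2S_k\rangle$ for every $k$, and for the first mixing problem. At one loop they reproduce three independent coefficients of the amplitude in [4]. Those coefficients were obtained there from bulk four-point functions, which play no role here.

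## Discussion

We have reduced the defect two-point functions of all KK modes to one Schrödinger problem, and solved it to all orders for a family of defects that includes the M2-brane limit. The result holds at leading order in $1/N$ with $d/c$ fixed. At each order it omits finitely many partial waves, which depend on the detailed shape of the diagram. We have not computed the chiral algebra part $\mathcal F_{\rm prot}$.

Several directions remain. First, our answer takes the form of defect OPE data, and it would be useful to resum it into Mellin amplitudes. Second, the separation constant is a hidden conserved charge, and it may explain the generating function of [3]. Third, (10) applies equally to probe M5-branes and to smooth geometries with large cycles. Finally, the rule (9) for single-particle operators should have analogues for Wilson loops and for other bubbling solutions.

## Supplemental Material

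### A. Short multiplets

At $\beta=j$ a long multiplet splits, and its block becomes a combination of two short blocks [1,15]. Iterating this relates every short block to one that is at most linear in $\sigma$, for which $\mathcal H=0$. Short multiplets therefore contribute to (5) only at $\beta=j$.

Suppose two reduced correlators have the same long part. The $\widehat h_r$ component of their difference, multiplied by $2(Z-\bar Z)$, is

$$
f(z)\bar z^j-f(\bar z)z^j,\qquad f=\sum_{\alpha>j}f_\alpha z^\alpha .
$$

The correlator is a function of $\xi$ and $\chi$, analytic at separated points. This expression thus continues through $z\bar z=1$ and is invariant under $(z,\bar z)\to(1/z,1/\bar z)$. Acting with $D=(\bar z\partial_{\bar z})^2-j^2$ gives

$$
(Df)(\bar z)\,z^j=(Df)(1/\bar z)\,z^{-j}.
$$

Hence $Df=0$, and so $f=0$.

### B. From gravitons to $S_k$

A long multiplet does not contribute to $\mathcal F_{\rm prot}$. The factor multiplying $\mathcal H$ in (3) spreads each term of (5) over four units of dimension, which is the full width of the multiplet. The lowest component is therefore the superprimary, and the block is a single term of (5), independent of $k_1,k_2$.

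Write $\mathcal C_{k_1k_2}=B_{k_1}B_{k_2}$. After removing the factor $(u\cdot\theta)^k/|x^i|^{2k}$, the correlator of $S_k$ with any member of the multiplet is $B_k$ times a $k$-independent function.

Let $\mathcal Q$ be the product of the four preserved Poincaré supercharges with positive helicity along the defect. Then

$$
\mathcal Q\,S_k(u)=n_k\,(u\cdot\theta)^2\,\Phi_k^{++}(u)+\dots,
$$

where $\Phi_k$ is the KK graviton operator, of dimension $2k+2$ and R-charge $k-2$. The dots are derivatives of primaries with helicity at most one. The constant $n_k$ is nonzero. Indeed, for $u\cdot\theta\ne0$ these four supercharges and the four that annihilate $S_k(u)$ span all eight of positive helicity.

The defect multiplet has one primary $\widehat T$ of helicity $-2$, and rotations along the defect forbid the dotted terms from coupling to it. Moving $\mathcal Q$ onto $\widehat T$ shows that $\langle\Phi_k\widehat T\rangle$ equals $B_k/n_k$ times a function of $(\nu,\ell,j)$. This function depends neither on $k$ nor on the Young diagram. Its square is rational in $\nu$, because it solves linear Ward identities with polynomial coefficients.

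On the gravity side, $\langle\Phi_k\widehat T\rangle$ is proportional to $A_k/\sqrt{\mathcal N}$ (SM C). The proportionality factor is a $k$-dependent constant times an AdS$_3$ normalization whose square is rational in $\nu$. Therefore

$$
\mathcal C_{k_1k_2}=c_{k_1}c_{k_2}\,\kappa(\nu,\ell,j)\,A_{k_1}A_{k_2}/\mathcal N,\tag{S1}
$$

with $\kappa$ rational in $\nu$. A rational function is fixed by infinitely many values, so we may evaluate $\kappa$ in the vacuum, where $\beta=k,k+1,\dots$.

**Free correlator.** For $\mathcal F=\sigma^k\xi^{-2k}$ one has

$$
2(Z-\bar Z)\mathcal H=\tfrac12 4^{-k}\sum_{n=0}^{k-2}\sigma^n\big(Z^{-1-n}\bar Z^{-k}-\bar Z^{-1-n}Z^{-k}\big).
$$

Promote $P$ to an operator by setting $\alpha\to z\partial_z$, $\beta\to\bar z\partial_{\bar z}$ and $j^2\sigma^n=(n+1)^2\sigma^n-n(2n+1)\sigma^{n-1}$. It is the analogue of the eighth-order operator in $\mathcal N=4$ SYM [16]. Under its action the sum telescopes to

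$$
\tfrac124^{-k}k(k-1)(4k^2-1)\,\sigma^{k-2}\big(Z^{-k}\bar Z^{-k-1}-\bar Z^{-k}Z^{-k-1}\big).
$$

Let $x_k(\alpha)=(\alpha-k+1)_{2k-1}$. We use the expansions

$$
Z^{-k}=\frac{(-2)^k}{(2k-1)!}\sum_\alpha x_k(\alpha)z^\alpha,\qquad
\sigma^{k-2}=\sum_{r}\frac{2^{j-k+2}\,j\,(2k-3)!}{(k-1-j)!(k-1+j)!}\,\widehat h_r .
$$

They give

$$
\mathcal C_{kk}^{\rm free}=\frac{2^{j-k}\,j\ell\nu\;x_k(\alpha)x_k(\beta)}{(2k-1)!\,(k-1-j)!\,(k-1+j)!\;P}.\tag{S2}
$$

For $r=0$ this agrees with [4].

**Vacuum modes.** Take $\rho=1$ on $[-1,1]$, and write $x=uv$ and $y^2=(u^2-1)(1-v^2)$. The mode with $A_k=1$ is

$$
\Psi=\sqrt y\,(u-1)^{\ell/2}(u+1)^{-\nu/2}(1-v^2)^{j/2}\,P^{(\ell,-\nu)}_{\beta-k}(u)\,P^{(j,j)}_{k-1-j}(v),
$$

where the Jacobi polynomials are normalized to be monic. Their norms give

$$
\frac1{\mathcal N}=\int\!\frac{du\,dv\;\Psi^2}{2(u+1)\,y}\Bigg.^{\!-1}=\frac{4\nu\,x_k(\alpha)x_k(\beta)}{(2k-1)\,(k-1-j)!\,(k-1+j)!\,\Gamma(k)^2}.\tag{S3}
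$$

The ratio of (S2) to (S3) is $2^{j-2}j\ell\,a_k^2/P$. It factorizes as (S1) requires, and this gives (10). The sign of $c_k$ is a convention for the sign of $S_k$. SM G confirms that ours agrees with [2].

### C. Single-particle operators

At large $|w|$ a normalizable solution is a series in $1/|w|$, with coefficients that are polynomials in $\cos\arg w$ up to an overall factor. The limit $w\to\infty$ keeps the top-degree coefficient of each polynomial. This is the same as evaluating S$^4$ harmonics on a null polarization.

By locality of the holographic dictionary [17], the coupling to $\Phi_k$ is $A_k$ plus a combination of the $A_{k'}$ with $k'<k$, with coefficients polynomial in $\alpha,\beta$. We show that these admixtures vanish.

Single-particle operators have no extremal couplings [18]. For $k>k'$, the correlator $\langle\Phi_k\Phi_{k'}\rangle$ is therefore less singular at short distance than $\langle\Phi_{k'}\Phi_{k'}\rangle$. Short distances correspond to $\alpha\beta=-\varkappa^2$ with $\varkappa\to\infty$, and they probe $|w|\sim\varkappa^2$. Using (6), the potential in (8) is

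$$
\frac{j^2-\frac14}{y^2}+\varkappa^2\int\frac{\rho\,de}{|w-e|^3}+\frac\Sigma4\left|\nabla\!\int\frac{\rho\,de}{|w-e|}\right|^2 .
$$

The $n$-th multipole of the second term has relative order $\varkappa^{-2n}$ and changes the KK level by at most $n$. The third term costs an extra $\varkappa^{-2}$ for the same change.

The response at level $k$ to a source at level $k'<k$ is thus at most of order $\varkappa^{2(k+k'-1)-2(k-k')}=\varkappa^{4k'-2}$. This is the size of the diagonal response. The bound can be reached only through the top-degree part of the second term.

That part is isolated by taking $w\to\infty$ with $\varkappa^2\sim\sqrt w$. For $\int\rho=2$, equation (8) becomes

$$
4\partial_w\partial_{\bar w}\Psi=-2\varkappa^2w^{-3/2}\big(\partial_{\bar w}\sqrt{8T}\big)\Psi .
$$

With $T$ as the coordinate, this equation does not depend on $\rho$. It is therefore the vacuum equation, for which different levels do not mix. So the $A_k$ have no extremal correlators.

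Finally, suppose the coupling to $\Phi_k$ had nonzero admixtures, and take the smallest such $k$. Choose the $k'$ whose polynomial has the highest degree. Then $\langle\Phi_k\Phi_{k'}\rangle$ would be at least as singular as $\langle\Phi_{k'}\Phi_{k'}\rangle$, which is a contradiction.

### D. Separation of variables

Put $e_0=0$, $r_i=|w-e_i|$ and $\mathsf n_i=(w-e_i)/r_i$. For the staircase,

$$
g=1-\mathsf n_0+\tfrac{1-\tau}2\mathsf n_1+\tfrac{1+\tau}2\mathsf n_2 .
$$

From (12),

$$
\begin{gathered}
x=\frac{2\big[(1+q^2)(\mu_1^2+\mu_2^2)-2-2q^2\mu_1^2\mu_2^2\big]}{(1-q^2)(\mu_1-\mu_2)^2},\qquad
y^2=\frac{-16\,p(\mu_1)p(\mu_2)}{(1-q^2)^2(\mu_1-\mu_2)^4},\\
r_0=\frac{2(\mu_1+\mu_2)}{\mu_1-\mu_2},\qquad r_{1,2}=\frac{4(1\pm q\mu_1\mu_2)}{(1\pm q)(\mu_1-\mu_2)} .
\end{gathered}\tag{S4}
$$

Equation (12) is Euler's addition theorem for the integral $\int d\mu/\sqrt p$. It makes $w$ a holomorphic function of $\zeta=\int^{\mu_1}d\mu/\sqrt p-\int^{\mu_2}d\mu/\sqrt p$, with $(dw/d\zeta)^2=\frac12(1-q^2)\,w(w-e_1)(w-e_2)$. Hence

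$$
\frac{|dw|^2}{y^2}=\Xi\left(\frac{d\mu_1^2}{p(\mu_1)}-\frac{d\mu_2^2}{p(\mu_2)}\right),
$$

where

$$
\Xi=(1-q^2)^2\left[\frac{\mu_1^2}{p(\mu_1)}-\frac{\mu_2^2}{p(\mu_2)}\right]
=-\frac{(1-q^2)^2(\mu_1^2-\mu_2^2)(1-q^2\mu_1^2\mu_2^2)}{p(\mu_1)p(\mu_2)} .
$$

We must show that $\Xi\,(M-\frac14)=\mathcal V_1(\mu_1)-\mathcal V_2(\mu_2)$. The function $M$ is a linear combination of

$$
1,\qquad {\rm Re}\,\mathsf n_i=\frac{x-e_i}{r_i},\qquad {\rm Re}\,\mathsf n_i\bar{\mathsf n}_l=\frac{r_i^2+r_l^2-(e_i-e_l)^2}{2r_ir_l}.
$$

By (S4), the numerator of $\Xi$ cancels every denominator in this list. So $\Xi M$ is a polynomial of degree at most four in each variable, divided by $p(\mu_1)p(\mu_2)$.

Its poles lie on eight lines. On each of them $y=0$ and $\mathsf n_i=\pm1$, so $g$ is constant:

| position | $1$ | $-1$ | $1/q$ | $-1/q$ |
|---|---|---|---|---|
| $g$ at this value of $\mu_1$ | $1$ | $3$ | $-\tau$ | $\tau$ |
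| $g$ at this value of $\mu_2$ | $1$ | $-1$ | $2+\tau$ | $2-\tau$ |

Four of the lines form the real axis. The others follow from the maps $\mu_1\leftrightarrow\mu_2$, which flips all the $r_i$, and $\mu_{1,2}\to-\mu_{1,2}$, which flips $r_1$ and $r_2$.

Since $M(1)=j^2$, $M(3)=\nu^2$ and $M(-1)=\ell^2$, all residues agree with (13) and (14). The difference of the two sides is regular on $\mathbb P^1\times\mathbb P^1$ and hence constant. At $\mu_1=\mu_2=0$ only ${\rm Re}\,\mathsf n_0$ contributes, and both sides equal $-2\alpha\beta(1-q^2)$. This proves separability.

On the line $\mu_1=\mu_2=\mu$ one finds

$$
\bar w=\frac{2(1-q^2)\mu^2}{p},\qquad \bar w-e_{1,2}=\frac{e_{1,2}\,(1\pm q\mu^2)^2}{p}.
$$

Inserting these in (9) gives (16).

### E. The norm

Normalize $F_i\simeq|\mu-1|^{j/2+1/4}$ near $\mu=1$, and let $I_i=\int F_i^2\,d\mu/\sqrt{|p|}$. The weight in $\mathcal N$ is $-\partial_{\nu^2}M/y^2$. The Hellmann–Feynman theorem and (16) then give

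$$
\mathcal N=\frac{I_1I_2}{2\nu}\,\frac d{d\nu}(\Lambda_1-\Lambda_2),\qquad
A_k=\left(\frac{2(1-q^2)}{1+2\tau q+q^2}\right)^{j+\frac12}\widehat A_k .\tag{S5}
$$

Formulas for Heun connection coefficients in terms of the accessory parameter are known [19]. We derive the one we need directly.

The function $\psi=p^{1/4}F$ obeys $\psi''=W\psi$ with $W=(\mathcal V+\Lambda)/p+(p^{1/4})''/p^{1/4}$. A vector field $h$ changes $W$ by

$$
\mathbf Lh=-\tfrac12h'''+2Wh'+W'h .
$$

At $q=0$, $\mathbf L$ maps $(\mu^2-1)\mu^n$ to a polynomial over $\mu^2-1$, of degree $n+1$ and with leading coefficient $\frac12(n+1)(t^2-(n+1)^2)$. Order by order in $q$ there is therefore a coordinate $\tilde\mu$, fixing $\pm1$, in which the equation takes its $q=0$ form with the same $j,m,t$.

Now vary $t$. In the coordinate $\tilde\mu$, the variation $\partial_tW=\partial_t\Lambda/p$ equals $\frac t2(\tilde\mu^2-1)^{-1}$ up to a term $\mathbf Lh$, which integrates to zero against $\psi^2$. For $I_1$ we also use that each order in $q$ is a sum of Beta integrals over $(1,\infty)$, which agree up to a common sign with the continued integrals over $(-1,1)$. The $q=0$ integrals are Jacobi norms, and we obtain

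$$
I_i=\frac{2^{j-\frac12}(j!)^2\sqrt{1-q^2}\;\tilde\mu'(1)^{-j}}{(n_i+1)_j\,(y_i)_j\;\partial_t\Lambda_i},\qquad y_1=\nu-n_1-j,\quad y_2=n_2+\ell+1 .\tag{S6}
$$

It remains to find $\tilde\mu'(1)$. At fixed exponents, $\partial_qW=\mathbf Lh$ with $h$ holomorphic near $[-1,1]$ and $h(\pm1)=0$. Then $\partial_q\log\tilde\mu'(1)=h'(1)$. In the same way $\partial_jW=\mathbf L\tilde h$, with $\tilde h$ holomorphic outside $[-1,1]$ and vanishing at $\pm1/q$.

The operator $\mathbf L$ is antisymmetric, so $\oint h\,\partial_jW=-\oint\tilde h\,\partial_qW$ on a loop around $[-1,1]$. Evaluating the left side by inner residues and the right side by outer residues gives

$$
\frac j2h'(1)=\sum_\pm\partial_q(\pm q^{-1})\,{\rm Res}_{\pm1/q}\,\partial_jW=\frac{q^2j+\partial_j\Lambda}{q(1-q^2)} .
$$

Thus $\tilde\mu'(1)^j=(1-q^2)^{-j}e^{\Omega}$. Combining this with (10), (S5) and (S6) gives (17).

### F. The accessory parameter

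For $\tau=0$ we have $m_+=m_-$ and $\Lambda=t^2/4+q^2\Lambda^{[1]}+q^4\Lambda^{[2]}+\dots$. Put $b_\pm=(m\pm j)/2$ and $F=(\mu^2-1)^{1/4}(1-q^2\mu^2)^{-1/4}\phi$. Then (13) becomes

$$
\left[\partial(\mu^2-1)\partial-\frac{j^2}{2(\mu-1)}+\frac{m^2}{2(\mu+1)}\right]\phi=\left(\Lambda-\tfrac14+q^2\delta_1+q^4\delta_2+\dots\right)\phi,
$$

with

$$
\begin{aligned}
\delta_1&=(\Lambda+m_+^2-\tfrac54)\mu^2-2b_+b_-\mu+b_+^2+b_-^2+\tfrac14,\\
\delta_2&=(\Lambda+2m_+^2-\tfrac94)\mu^4-2b_+b_-\mu^3+(b_+^2+b_-^2-m_+^2+\tfrac54)\mu^2 .
\end{aligned}
$$

The unperturbed solutions are Wigner functions with eigenvalue $J(J+1)$, where $t=2J+1$. In this basis $\mu$ is tridiagonal:

$$
\langle J|\mu|J\rangle=\frac{b_+b_-}{J(J+1)},\qquad
v_J\equiv\langle J-1|\mu|J\rangle^2=\frac{(J^2-b_+^2)(J^2-b_-^2)}{J^2(4J^2-1)} .
$$

Perturbation theory, with $\Lambda=t^2/4$ inside $\delta_1$ and $\delta_2$, gives

$$
\Lambda^{[1]}=-\langle\delta_1\rangle,\qquad \Lambda^{[2]}=-\Lambda^{[1]}\langle\mu^2\rangle-\langle\delta_2\rangle+\mathcal S(J)+\mathcal S(-1-J),
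$$

where

$$
\mathcal S(J)=-\frac{2b_+^2b_-^2(m_+^2-1-J)^2\,v_{J+1}}{J^2(J+1)(J+2)^2}-\frac{(J^2+J+m_+^2-1)^2\,v_{J+1}v_{J+2}}{4J+6}.
$$

The same procedure applies at any order and for any $\tau$.

To write the partial fractions, define $K_n=(t^2-n^2)/4$ and

$$
E(x)=(b_+^2-x)(b_-^2-x)(m_+^2-x)=E_3-E_2x+E_1x^2-x^3 .
$$

Let $f,f',f''$ be the values of $E,E',E''$ at $x=\frac14$. Then

$$
\Lambda^{[1]}=-\frac{t^2}8-\frac{2E_1-1}4+\frac{2E_3}{K_1}-\frac{2f}{K_2},\tag{S7}
$$

$$
\begin{aligned}
\Lambda^{[2]}={}&-\frac{3t^2}{128}+\frac{2E_1-1}{32}-2E_3^2\left(\frac1{K_1^3}+\frac3{K_1^2}\right)+\frac{E_3(4E_2+8E_1-2-88E_3)}{9K_1}\\
&-f^2\left(\frac2{K_2^3}+\frac3{2K_2^2}\right)+\frac{\frac12f'^2-f(f'+\frac12f'')-\frac92f^2+\frac{128}9E_3f}{K_2}+\frac{f\,E(\frac94)}{18K_4}.
\end{aligned}\tag{S8}
$$

For the two sets of exponents in (14), $E_1$ and $E_2$ coincide and are given by (21). Only the constant term differs: $E_3=\bar E_3-\frac14\alpha\beta P$ for $F_1$, and $E_3=\bar E_3+\frac14\alpha\beta P$ for $F_2$.

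Expanding (15) about $\bar t$ gives

$$
\tfrac12\bar t\gamma+q^2\Big[\Lambda_1^{[1]}-\Lambda_2^{[1]}+\tfrac\gamma2\,\partial_t\big(\Lambda_1^{[1]}+\Lambda_2^{[1]}\big)\Big]+q^4\Big[\Lambda_1^{[2]}-\Lambda_2^{[2]}\Big]=O(q^6).
$$

Inserting (S7), (S8) and $q^2=\frac14(\lambda+\lambda^2)$ yields (20).

### G. Comparison with known results

**Tree level.** Performing one of the two Mellin integrals in the result of [2] gives

$$
\begin{aligned}
\mathcal H^{\rm tree}={}&\frac{k_1k_2a_{k_1}a_{k_2}}2\sum_{n\ge1}(-1)^n(2\sigma)^{n-1}\,\xi\,\partial_\xi^n\,\xi^{-n-1}\!\int\!\frac{d\upsilon}{2\pi i}\,(\xi+\chi)^{2n-\upsilon}\,\Gamma(\upsilon-2n)\\
&\times\prod_{i=1}^2\Gamma\!\left(k_i+1-\tfrac\upsilon2\right)\sum_{l>n}\frac1{l!\,(l-n-1)!\,(k_1-l)!\,(k_2-l)!\,(\upsilon-2l)} .
\end{aligned}
$$

Below, $\alpha_0$ and $\beta_0$ denote free values. For $\beta_0=2$ and $r=0$, the poles at $\upsilon=4,6$ give the first term of (22) and

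$$
\mathcal C_{22}=\frac{\alpha_0(\alpha_0^2-4)}{12}-\lambda\,\frac{7\alpha_0+3}2,\qquad
\mathcal C_{2k}=\lambda\,\frac{a_k}{a_2}\,\frac{k(k+1)\,\alpha_0}{4(k-2)}\quad(k>2).
$$

The first formula agrees with (17) and (S7). For the second, solving (13) to first order gives

$$
\frac{F_1F_2}{T^{3/2}}\propto1+q^2\,\frac{3\mu^2+30\mu+72\log(\mu+1)}{\alpha_0^2-4}.
$$

Hence $\widehat A_k=3\lambda\,k(k+1)/\big((k-2)(\alpha_0^2-4)\big)$, in agreement for every $k$. This tests the single-particle rule (9).

For $\beta_0=3$ and $r=0$, the double pole at $\upsilon=8$ gives the mixing matrix in the basis $k=2,3$:

$$
-\frac{144\lambda}{\alpha_0^2-9}\begin{pmatrix}1&-5/\sqrt{\alpha_0^2-4}\\[2pt]-5/\sqrt{\alpha_0^2-4}&(\alpha_0^2+16)/(\alpha_0^2-4)\end{pmatrix}.
$$

Its eigenvalues are $-144\lambda/\big((\alpha_0\mp2)(\alpha_0\mp3)\big)$, as in (20), and its eigenvectors are those of (19). For $\beta_0=3$ and $r=1$, both methods give $\gamma=-90\lambda/(\alpha_0^2-1)$.

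**One loop.** Let $\mathcal B=\xi/\chi$, $\mathcal D=1/\chi$ and $Y=1/(1+\mathcal B)$. At small $\mathcal D$ the block in (5) behaves as $\mathcal D^{2\beta+2}Y^{\alpha+\beta+1}$. We insert (22) and $\mathcal C_{22}$ and sum over spins. The poles in $\alpha_0$ generate $\log\mathcal B$, and the coefficient of $\lambda^2\mathcal D^6\log\mathcal D\log\mathcal B$ in $\mathcal H_{22}$ is

$$
-Y^3\Big[\big(\tfrac{675}4+27\log Y\big)(Y^2+Y^{-2})-\tfrac{225}2(Y^4+Y^{-4})\Big]=-108\Big(\tfrac{25}{24}-\tfrac{29}8\mathcal B-\tfrac{29}{12}\mathcal B^2+\dots\Big).
$$

The number $-108$ is twice the coefficient of $\lambda^2\mathcal D^6\log^2\mathcal D\log\mathcal B$ at $\mathcal B=0$. The last bracket is thus independent of how the expansion parameter is normalized.

In terms of the Mellin residues $c_{mn}$ of [4] and the harmonic numbers $\mathsf H_n$, the same bracket is

$$
\sum_{n\ge0}(-\mathcal B)^n\frac{(n+5)!}{5!\,n!\,c_{00}}\left[\mathsf H_{n+5}\,c_{0n}-\sum_{m\ge1}\frac{c_{mn}}{2m}\right].
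$$

Equation (26) of [4] states, up to a common factor,

$$
c_{m0}=2c_{m1}=\frac{8(35m^2+125m+96)\,m!}{\Gamma(m+\frac72)},\qquad
c_{m2}=\frac{(329m^3+1865m^2+2830m+1024)\,m!}{\Gamma(m+\frac92)} .
$$

Gauss's theorem evaluates the sums over $m$. The first three coefficients are $\frac{25}{24}$, $-\frac{29}8$ and $-\frac{29}{12}$, in agreement with our result.

## References

[1] C. Meneghelli and M. Trépanier, JHEP 07 (2023) 165, arXiv:2212.05020.

[2] J. Chen, A. Gimenez-Grau and X. Zhou, Phys. Rev. D 109, L061903 (2024), arXiv:2310.19230.

[3] X. Zhou, "Hidden geometric structure beyond conformal flatness," arXiv:2611.17486.

[4] J. Chen, A. Gimenez-Grau, H. Paul and X. Zhou, Phys. Rev. D 111, L041703 (2025), arXiv:2406.13287.

[5] E. D'Hoker, J. Estes, M. Gutperle and D. Krym, arXiv:0810.4647.

[6] C. Bachas, E. D'Hoker, J. Estes and D. Krym, arXiv:1312.5477.

[7] J. Estes, D. Krym, A. O'Bannon, B. Robinson and R. Rodgers, arXiv:1812.00923, Eqs. (2.1)–(2.6).

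[8] S. Giusto, R. Russo, A. Tyukov and C. Wen, arXiv:1905.12314.

[9] D. Turton and A. Tyukov, JHEP 10 (2024) 244, arXiv:2408.16834.

[10] F. Aprile, S. Giusto and R. Russo, Phys. Rev. Lett. 134, 091602 (2025), arXiv:2409.12911; JHEP 08 (2025) 193, arXiv:2503.02855.

[11] C. Beem, L. Rastelli and B. C. van Rees, arXiv:1404.1079.

[12] "Chiral algebra correlators of the 6d, $\mathcal N=(2,0)$ theory with a defect," arXiv:2506.09132.

[13] C. Bachas and J. Estes, JHEP 06 (2011) 005, arXiv:1103.2800.

[14] J. Chen, Y. Jiang and X. Zhou, arXiv:2602.13570.

[15] N. Drukker, M. Probst and M. Trépanier, arXiv:2009.10732.

[16] S. Caron-Huot and A.-K. Trinh, JHEP 01 (2019) 196, arXiv:1809.09173.

[17] K. Skenderis and M. Taylor, arXiv:hep-th/0603016.

[18] F. Aprile, J. Drummond, P. Heslop and H. Paul, arXiv:1802.06889.

[19] G. Bonelli, C. Iossa, D. Panea Lichtig and A. Tanzini, arXiv:2201.04491; O. Lisovyy and A. Naidiuk, arXiv:2208.01604.
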